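\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\calF}{\mathcal F}
\newcommand{\calG}{\mathcal G}
\newcommand{\calI}{\mathcal I}
\newcommand{\calU}{\mathcal U}
\newcommand{\calV}{\mathcal V}
\newcommand{\calX}{\mathcal X}
\newcommand{\E}{\mathbb E}
\newcommand{\Rev}{\mathrm{Rev}}

\title{The Optimal Competitive Ratio for Markets with\\ Externalities and Limited Supply}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller faces buyers whose private values are monotone subadditive functions of the set of winners. Gravin and Lu showed that with unlimited supply a truthful auction can earn a constant fraction of the best fixed-price revenue. They left limited supply and negative externalities open. We prove that with $m$ copies the optimal competitive ratio of a universally truthful mechanism is $\Theta(\sqrt{\log m})$, where the benchmark sells at a fixed price and may give copies away. The upper bound holds under every downward-closed constraint. For the original benchmark $\calF^{(3)}$, in which all winners pay, the same ratio is optimal already under a partition matroid. The lower bound rests on a Roberts-type characterization of truthful mechanisms for this domain. When externalities may have either sign, we give an $O(\log m)$-competitive mechanism and show that no constant ratio is possible, even with unlimited supply.
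\end{abstract}

\section{Introduction}

What a good is worth to its owner often depends on who else owns it. A messaging service is useful when one's friends have joined, and a seat at a conference is worth more when the right people attend. In the second example the seller cannot admit everybody. He must then decide whose company the paying customers will get, and the customers may disagree about it.

Gravin and Lu~\cite{GL} introduced a prior-free model for markets with such positive externalities. Each agent has a private monotone subadditive valuation of the winning set. For unlimited supply they designed a universally truthful mechanism with a constant competitive ratio with respect to $\calF^{(3)}$, the best fixed-price revenue from at least three winners. Their mechanism starts with a large set of agents and removes those who refuse the price. With limited supply too many agents may remain, and they identified this case as a hard open direction, in which even the benchmark was unclear. They also asked for a characterization of truthful mechanisms for general valuations, and for mechanisms that handle negative externalities.

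We consider two benchmarks. One is $\calF^{(k)}$ restricted to feasible sets. The other, $\calG^{(k)}\ge\calF^{(k)}$, is the best revenue of a seller who charges one price to at least $k$ agents and may give further copies away. With unlimited supply, $\calG^{(3)}$ still admits a constant ratio (Section~\ref{sec:disc}).

Our main result is that \emph{with supply $m$ the optimal competitive ratio with respect to $\calG^{(3)}$ is $\Theta(\sqrt{\log m})$}. The mechanism works under any downward-closed constraint that allows at most $m$ winners (Theorem~\ref{thm:upper}). The lower bound applies to all universally truthful mechanisms and to $\calG^{(k)}$ for every fixed $k$. Under a partition matroid it also applies to $\calF^{(k)}$ (Theorem~\ref{thm:lower}). Without externalities these constraints cost at most a constant factor, and without constraints so do positive externalities. The loss comes from the combination. We place no restriction on running time, and our mechanism is not claimed to be efficient.

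The square root comes from a trade-off. Let $R$ be the benchmark and $KR$ the optimal welfare. Random reserve prices extract about $KR/\log m$, which suffices if $K\ge\sqrt{\log m}$. For smaller $K$ the danger is that a few agents with high values steer the outcome away from the many agents who would pay. We therefore sell only to a sample of rate about $1/\sqrt{\log m}$, and let a large group of agents who cannot win \emph{vote} on the outcome, with one bounded vote each. Either the voters outweigh the sample, or the sample yields revenue through competition.

For the lower bound we show that a truthful mechanism cannot cap an agent's influence on the basis of his own report. Two agents who can win together in sufficiently many ways must be traded off at a fixed linear rate (Theorem~\ref{thm:char}). This applies also at outcomes where one of them loses, which limits the use that a mechanism can make of losing bids.

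Finally, we drop monotonicity. The resulting class contains all negative externalities and also externalities of mixed sign. For this class we obtain ratio $O(\log m)$ and rule out a constant (Theorem~\ref{thm:mixed}).

\subsection{Related Works}

Competitive auctions, random sampling, and lower bounds from the equal-revenue distribution are due to Goldberg et al.; see~\cite{GHKSW}. Chen, Gravin and Lu~\cite{CGL14} found the optimal ratio for digital goods. Constant ratios are known for limited supply and downward-closed environments without externalities~\cite{HY,CGL15}. For multi-parameter agents, Balcan et al.~\cite{BBHM} give sampling auctions whose loss grows with the complexity of the class of offers. Micali and Valiant~\cite{MV} obtain a logarithmic fraction of a welfare benchmark in combinatorial auctions, and our random reserves are in that spirit.

Giving the good away to raise other agents' values goes back to Hartline, Mirrokni and Sundararajan~\cite{HMS}. Our initial three-way split is taken from~\cite{GL}. Haghpanah et al.~\cite{HIMM} study Bayesian auctions with single-parameter positive externalities. Negative externalities have been studied for a single item~\cite{JMS}, for posted prices~\cite{BKMX}, and for welfare maximization with conflicts~\cite{CHHS}. We know of no earlier prior-free revenue guarantee for general private externalities with limited supply or of mixed sign.

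Roberts~\cite{Roberts} characterized truthful mechanisms on the unrestricted domain. His theorem can fail on restricted domains; see~\cite{LMN,MS}. Characterizations have been used for lower bounds in public projects~\cite{PSS} and in scheduling~\cite{CKK}. Our domain is restricted by monotonicity, by subadditivity, and by the zero value of losers. We apply Roberts' theorem to the maximal outcomes and then extend its conclusion to all outcomes.

\subsection*{Organization of the Paper}
Section~\ref{sec:prelim} contains the definitions and Section~\ref{sec:mech} the mechanism. Section~\ref{sec:char} proves the characterization and the lower bound. Section~\ref{sec:disc} treats mixed externalities and lists open problems.

\section{Preliminaries}\label{sec:prelim}

There are $n$ agents and a public family $\calI$ of feasible winning sets. It is closed under taking subsets, contains all singletons, and has no set with more than $m$ agents, where $m\ge3$. \emph{Supply $m$} means that $\calI$ consists of all sets of size at most $m$. Agent $i$ has a private valuation $v_i:\calI\to\mathbb R_{\ge0}$ with the following properties.
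\begin{enumerate}
\item $v_i(S)=0$ if $i\notin S$.
\item Subadditivity: $v_i(S\cup T)\le v_i(S)+v_i(T)$ if $i\in S\cap T$ and $S\cup T\in\calI$.
\item Monotonicity: $v_i(S)\le v_i(T)$ if $S\subseteq T\in\calI$.
\end{enumerate}
Monotonicity is assumed everywhere except in Theorem~\ref{thm:mixed}. We use the following form of a standard sampling fact (cf.~\cite{Feige}), which does not need it.

\begin{lemma}\label{lem:sample}
Let $S\in\calI$ and $i\in S\cap K$ for some $K\subseteq[n]$.
\begin{enumerate}
\item[(i)] If $R$ contains $K$ and each other agent independently with probability $1/3$, then $\E\,v_i(R\cap S)\ge v_i(S)/3$.
\item[(ii)] Modify $R$ so that, of two given agents outside $K$, it contains exactly one, chosen uniformly. Then $\E\,v_i(R\cap S)\ge v_i(S)/6$, and $v_i(R\cap S)\ge v_i(S)/6$ with probability at least $1/6$.
\end{enumerate}
\end{lemma}
\begin{proof}
Color the independently sampled agents at random with three colors. We may generate $R$ by choosing a random color class and, in (ii), one of the two given agents. For each coloring, the three (or six) equally likely sets $R\cap S$ contain $i$ and cover $S$. So their values sum to at least $v_i(S)$.
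\end{proof}

\subsection{Mechanism Design}
A deterministic mechanism maps the reports to an outcome $f(\mathbf v)\in\calI$ and to payments. Utility is value minus payment. The mechanism is \emph{truthful} if reporting one's valuation is a dominant strategy and gives nonnegative utility. A \emph{universally truthful} mechanism is a distribution over truthful ones.

We use two standard consequences of truthfulness. Fix the reports of all agents but $i$. First, the outcomes containing $i$ that he can bring about form a \emph{menu}, in which each outcome $S$ has a fixed price $P(S)$. His payment when he loses is fixed as well. Second, \emph{weak monotonicity} holds: if reports $v_i$ and $v_i'$ lead to $S$ and $S'$, then $(v_i'-v_i)(S')\ge(v_i'-v_i)(S)$.

\subsection{Revenue Maximization and Benchmarks}
\begin{definition}
\[
\calG^{(k)}(\mathbf v)=\max\bigl\{c\,|T| \;:\; T\subseteq S\in\calI,\ |T|\ge k,\ v_i(S)\ge c\ \text{ for all } i\in T\bigr\}.
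\]
The benchmark $\calF^{(k)}$ is the same maximum restricted to $T=S$. An empty maximum is $0$.
\end{definition}
A mechanism is \emph{$\alpha$-competitive} with respect to a benchmark if on every profile its expected revenue is at least the benchmark divided by $\alpha$.

\section{Competitive Mechanism}\label{sec:mech}

Let $L=\lceil\log_2m\rceil$, $\beta_0=1/162$, $\delta=\beta_0/\sqrt L$, and $\mu_i=\max_Sv_i(S)$. The mechanism first picks a set $A$ of agents who may get the good for free. We say that $S$ \emph{satisfies} $i\in S$ at price $p$ if $v_i((S\cap A)\cup\{i\})\ge p$. Let $N_p(X)$ be the largest number of agents of $X$ satisfied at price $p$ by one feasible set.

\begin{center}\small
\fbox{\parbox{6in}{\textsc{Promoting-Voting-Selling Mechanism}
\begin{enumerate}
\item Place each agent in $A$, $C$ or $V$, independently and uniformly. Let $M=\max_{i\in C}\mu_i$. Stop if $C=\emptyset$ or $M=0$. The \emph{levels} are $p_l=M/2^l$, $l\ge0$. Draw $\alpha$ uniformly from $[1/3,2/3]$.
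\item Run one of the following branches, each with probability $1/4$.
\begin{enumerate}
\item[(a)] Each $i\in V$ bids his largest value for a feasible subset of $A\cup\{i\}$. Run a second-price auction with reserve $M/6$. Allocate the winner's chosen set; only he pays.
\item[(b)] Draw $\beta\in[\delta,\beta_0]$ with density proportional to $\beta^{-2}$. Each agent of $V$ is a \emph{buyer} with reserve $0$ with probability $\beta$, and a \emph{promoter} otherwise. Run \textsc{Sale}.
\item[(c)] Each agent of $V$ is a buyer with probability $\beta_0$ and a promoter with probability $\alpha$. A buyer's reserve is $0$ with probability $1/2$, and is otherwise uniform on $\{p_0,\dots,p_L\}$. Run \textsc{Sale}.
\item[(d)] Split $V$ uniformly at random into $V_1,V_2$. Let $p$ be a level maximizing $pN_p(V_1)$. Each agent of $V_2$ is a buyer with reserve $p/4$ with probability $\delta$, a \emph{voter} with probability $1/4$, and a promoter with probability $\alpha$. Run \textsc{Sale}.
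\end{enumerate}
\end{enumerate}}}
\end{center}

Given $\alpha$ and $\beta$, roles and reserves are drawn independently. All agents of $A$ are promoters. An agent without a role is \emph{idle}. We write $B$ for the set of buyers, $q_i$ for their reserves, and $D$ for the set of voters. The subroutine is a VCG mechanism in which voters take part in the choice of a set but are removed before it is allocated.

\begin{center}\small
\fbox{\parbox{6in}{\textsc{Sale}
\begin{enumerate}
\item Among feasible sets of buyers, promoters and voters, choose $S$ maximizing
\[
\Psi(S)=\sum_{i\in B\cap S}\bigl(v_i(S\setminus D)-q_i\bigr)+\frac p2\,\bigl|\{i\in D: S\text{ satisfies $i$ at price }p\}\bigr|.
\]
The last term is present only in branch (d).
\item Allocate $S\setminus D$. Buyer $i$ pays $v_i(S\setminus D)-(\max\Psi-\max\Psi^{(i)})$, where $\Psi^{(i)}$ is $\Psi$ with $v_i$ replaced by $0$. Nobody else pays.
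\end{enumerate}}}
\end{center}

\begin{lemma}\label{lem:truth}
The mechanism is universally truthful, and all payments are nonnegative.
\end{lemma}
\begin{proof}
Fix the coins. The reports of promoters are never read. Voters and idle agents, including those of $C$ and $V_1$, neither win nor pay. In branch (a), an agent of $V$ faces one price, independent of his report, for any feasible subset of $A\cup\{i\}$ containing him. In \textsc{Sale}, a buyer's utility is the value of $\Psi$ at the chosen set, computed with his true valuation, minus $\max\Psi^{(i)}$. So truth-telling is optimal. Finally, $0\le\max\Psi-\max\Psi^{(i)}\le v_i(S\setminus D)$.
\end{proof}

\begin{theorem}\label{thm:upper}
For every downward-closed constraint with at most $m$ winners, the mechanism is $O(\sqrt{\log m})$-competitive with respect to $\calG^{(3)}$, and hence with respect to $\calF^{(3)}$.
\end{theorem}

\begin{proof}
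We first fix a partition $A,C,V$ in which $\mu_i\le M$ for all $i\in V$. We assume $M>0$, as otherwise all values in $V$ vanish and the bounds below are trivial. Let $\Rev_b,\Rev_c,\Rev_d$ be the expected revenues of the last three branches on this partition. Define
\[
R=\max_lp_lN_{p_l}(V),\qquad W(B)=\max_{S\in\calI,\ S\subseteq A\cup V}\ \sum_{i\in B}v_i(S),\qquad \Phi(\beta)=\E\,W(B),
\]
where in the last expression $B$ contains each agent of $V$ independently with probability $\beta$. We bound $R$ in terms of $\Phi(\delta)$, then $\Phi(\delta)$ in terms of $\Phi(\beta_0)$, and $\Phi(\beta_0)$ in terms of revenue.

We begin with the payments in \textsc{Sale}. Fix the roles and reserves of everyone but $i\in V$. Let $X_i$ be the maximum of $\Psi$ when $i$ is idle. Let $Y_i$ and $Z_i$ be its maxima over sets containing $i$ when $i$ is, respectively, a promoter and a buyer with reserve $0$. Put
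\[
t_i=Z_i-X_i,\qquad s_i=\max(0,Y_i-X_i).
\]
Thus $t_i$ is the reserve at which $i$ drops out, and $s_i$ is the subsidy he earns by helping others. Neither depends on his own role or reserve, and $t_i-s_i\le Z_i-Y_i\le M$.

\begin{lemma}\label{lem:price}
A buyer $i$ has utility at most $\max(0,t_i)$. If $q_i<t_i$, he wins and pays at least $q_i-s_i$.
\end{lemma}
\begin{proof}
His utility is $\max(X_i,Z_i-q_i)-\max(X_i,Y_i-q_i)\le\max(0,t_i-q_i)$. If $q_i<t_i$, he wins and has value at least $Z_i-Y_i$. So he pays at least $Z_i-Y_i-(t_i-q_i)=q_i-(Y_i-X_i)$.
\end{proof}

\begin{lemma}\label{lem:subsidy}
In branch (c), $\E\sum_{i\in V}s_i\le3\Phi(\beta_0)$. In branch (d), for every fixed $V_1$, $\E\sum_{i\in V_2}s_i\le3\Phi(\delta)$.
\end{lemma}
\begin{proof}
Let $\psi(\alpha)$ be the expectation of $\max\Psi$ given $\alpha$. Increasing $\alpha$ turns idle agents into promoters, and doing so for $i$ adds $s_i$ to $\max\Psi$. Hence $\psi'(\alpha)=\E[\sum_is_i\mid\alpha]$, and $\E\sum_is_i=3(\psi(2/3)-\psi(1/3))$. For any choice of promoters,
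\begin{equation}\label{eq:sandwich}
\tfrac p2N_p(D)\le\max\Psi\le\tfrac p2N_p(D)+W(B),
\end{equation}
with the voters' term equal to $0$ in branch (c). The left inequality holds because deleting all agents outside $A\cup D$ from a set keeps its voters satisfied. The laws of $B$ and $D$ do not depend on $\alpha$, so $\psi(2/3)-\psi(1/3)\le\E\,W(B)$. Since $W$ is monotone in $B$, this is at most $\Phi(\beta_0)$ or $\Phi(\delta)$, respectively.
\end{proof}

\begin{lemma}\label{lem:vote}
$R\le 32\,\Rev_d/\delta+160\,\Phi(\delta)+64M$.
\end{lemma}
\begin{proof}
Fix $V_1$, and hence $p$. Let $K$ be the number of voters satisfied by the chosen set $S$. Then $\frac p2K+W(B)\ge\max\Psi\ge\frac p2N_p(D)$. Since $\E\,N_p(D)\ge N_p(V_2)/4$, we get
\[
p\,\E K\ge\tfrac14pN_p(V_2)-2\Phi(\delta).
\]
Let $i$ be a voter satisfied by $S$. We have $\Psi(S)\ge X_i$. Turn $i$ into a buyer with reserve $0$. Then $\Psi(S)$ loses his vote $p/2$ and gains his value, which is at least $p$. By monotonicity no other term decreases. Hence $t_i\ge p/2$. As $t_i$ is independent of whether $i$ is a voter, $\sum_{i\in V_2}\Pr[t_i\ge p/2]\ge4\,\E K$. By Lemmas~\ref{lem:price} and~\ref{lem:subsidy}, the expected revenue given $V_1$ is at least
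\[
\delta\sum_{i\in V_2}\Bigl(\frac p4\Pr[t_i\ge p/2]-\E\,s_i\Bigr)\ge\delta\Bigl(\frac14pN_p(V_2)-5\Phi(\delta)\Bigr).
\]
It remains to show that
\begin{equation}\label{eq:level}
\E\,[pN_p(V_2)]\ge R/8-8M.
\end{equation}
For each $l$ fix a set $T_l\subseteq V$ of $N_{p_l}(V)$ agents satisfied together at price $p_l$. Put $\eta_l=p_l\bigl||T_l\cap V_2|-|T_l|/2\bigr|$. Then $\E\,\eta_l\le p_l\sqrt{|T_l|}/2\le\sqrt{p_lR}/2$, and so $\E\sum_l\eta_l\le2\sqrt{RM}$. If the chosen level is $p=p_l$, then
\[
pN_p(V_2)\ge p|T_l|/2-\eta_l\ge pN_p(V_1)/2-\eta_l .
\]
By the choice of $p$ we have $\E\,[pN_p(V_1)]\ge R/2$. Therefore $\E\,[pN_p(V_2)]\ge R/4-2\sqrt{RM}\ge R/8-8M$.
\end{proof}

\begin{lemma}\label{lem:compete}
$\Phi(\delta)\le\Rev_b+\Phi(\beta_0)/\sqrt L$.
\end{lemma}
\begin{proof}
The revenue of branch (b) is $W(B)-\sum_{i\in B}\bigl(W(B)-W(B\setminus\{i\})\bigr)$. Given $\beta$, its expectation is $\Phi(\beta)-\beta\Phi'(\beta)=-\beta^2(\Phi(\beta)/\beta)'$. Integrating against the density of $\beta$ gives
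\[
\frac{\Phi(\delta)}\delta-\frac{\Phi(\beta_0)}{\beta_0}=\Bigl(\frac1\delta-\frac1{\beta_0}\Bigr)\Rev_b\le\frac{\Rev_b}\delta.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:reserve}
$\Phi(\beta_0)\le18(4L+5)\Rev_c+18M$.
\end{lemma}
\begin{proof}
Fix $B$ and $\alpha$, and let $S$ attain $W(B)$. Each agent of $S\cap V$ is, independently and with probability at least $1/3$, a promoter or a buyer with reserve $0$. By discarding some of these at random, we get a set $S'$ that contains $S\cap A$ and each agent of $S\cap V$ independently with probability exactly $1/3$. Lemma~\ref{lem:sample}(i) gives $\E\,\Psi(S')\ge W(B)/9$. So the expected total value of the buyers in branch (c) is at least $\Phi(\beta_0)/9$.

This value is the revenue plus the utilities of the winning buyers. Winners with $t_i\le p_L$ have total utility at most $mp_L\le M$. If $t_i>p_L$, the largest level below $t_i$ is at least $\min(t_i/2,M)\ge(t_i-s_i)/2$. With that reserve, $i$ pays at least $(t_i-3s_i)/2$. A buyer gets that reserve with probability $1/(2L+2)$. Hence the expected total utility of the buyers with $t_i>p_L$ is at most
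\[
\beta_0\sum_{i\in V}\E\bigl[t_i\,\mathbf 1[t_i>p_L]\bigr]\le4(L+1)\Rev_c+3\beta_0\,\E\sum_{i\in V}s_i .
\]
Lemma~\ref{lem:subsidy} now yields $\Phi(\beta_0)/9\le(4L+5)\Rev_c+M+9\beta_0\Phi(\beta_0)$, and $9\beta_0=1/18$.
\end{proof}

The last three lemmas give
\begin{equation}\label{eq:core}
R\le O(\sqrt L)\,(\Rev_b+\Rev_c+\Rev_d)+O(M).
\end{equation}

We now average over the partition. Number the agents so that $\mu_1\ge\mu_2\ge\cdots$. With probability $2/27$, agent $1$ is in $V$, one of the agents $2,3$ is in $A$, and the other is in $C$. Then $\mu_3\le M\le\mu_1$. Given this event, Lemma~\ref{lem:sample}(ii) shows that agent $1$ bids at least $\mu_1/6$ in branch (a) with probability at least $1/6$. So branch (a) earns at least $\mu_3/486$ in expectation.

Let $c,T,S$ attain $\calG^{(3)}$. Then $c\le\mu_3$, so we are done if $|T|\le7$. Otherwise at least half of $T$ lies outside $\{1,2,3,4\}$. Let $\mathcal E$ be the event that $1,2\in A$, one of $3,4$ is in $A$, and the other is in $C$. It has probability $2/81$. On $\mathcal E$ we have $\mu_i\le M\le\mu_3$ for all $i\in V$, so \eqref{eq:core} applies.

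By Lemma~\ref{lem:sample}(ii), given $\mathcal E$, each $i\in T$ with $i\ge5$ is in $V$ and satisfied by $S$ at price $c/6$ with probability at least $1/18$. If there is any such agent, then $c/6\le M$, and some level lies in $[c/12,c/6]$. Thus
\[
\E[R\mid\mathcal E]\ge\frac c{12}\cdot\frac{|T|}2\cdot\frac1{18}=\frac{\calG^{(3)}}{432}.
\]
Revenues are nonnegative outside $\mathcal E$, and branch (a) pays for the term $O(M)$. The theorem follows from \eqref{eq:core}.
\end{proof}

\section{Truthful Mechanisms and the Lower Bound}\label{sec:char}

Throughout this section $f$ is the allocation rule of a deterministic truthful mechanism. The valuations of agent $i$ form a convex cone $\calV_i$ in the space of functions on the feasible sets containing $i$. We call a valuation \emph{strict} if it lies in the interior of $\calV_i$. The function $m+|S|$ is strict, and adding a valuation to a strict one gives a strict one. We write $I_S$ for the indicator of the supersets of $S$ and $\chi_S$ for the indicator of $S$ alone.

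A monotone function $a$ on the feasible sets containing $i$ becomes a valuation after adding a large constant. We say that $i$ \emph{bids $a$} if he reports this valuation, with the constant so large that he wins whenever his menu is nonempty. We only use one such report against finitely many reports of the others. Given those reports, put
\[
u_i(a)=\max_{S\text{ on the menu of }i}\bigl(a(S)-P(S)\bigr).
\]
We write $\doteq$ for equality, over all monotone $a$, up to a finite additive constant.

\begin{lemma}\label{lem:read}
Suppose $u_i(a)\doteq\max_T(a(T)+G(T))$, where $G$ takes values in $\mathbb R\cup\{-\infty\}$. If $i$ reports a strict $v_i$ and wins, the outcome $S$ maximizes $v_i+G$ over feasible sets containing $i$.
\end{lemma}
\begin{proof}
For small $\varepsilon>0$ the function $v_i+\varepsilon\chi_S$ is monotone, and $u_i(v_i+\varepsilon\chi_S)=u_i(v_i)+\varepsilon$. The maximum on the right grows by $\varepsilon$ only if $S$ attains it.
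\end{proof}

\subsection{A characterization}

We use two known results. An allocation rule is truthfully implementable if and only if it is cyclically monotone in each report~\cite{Rochet}; each of these inequalities involves finitely many profiles. Roberts' theorem~\cite{Roberts} concerns a finite set $\calU$ of at least three alternatives, with types ranging over all of $\mathbb R^{\calU}$. It says that for every implementable rule onto $\calU$ there are weights $w\ge0$, not all zero, and $\gamma\in\mathbb R^{\calU}$ such that the rule always picks a maximizer of $\sum_iw_iv_i+\gamma$.

Fix the reports of all agents but $i$ and $j$, and write $f(a,b)$ for the outcome when these two report $a$ and $b$. Let $\calU$ consist of the inclusion-maximal sets among the outcomes $f(a,b)$ that contain both agents. We write $u_i(a;b)$ and $P(S;b)$ to show how the menu of $i$ depends on $b$.

\begin{theorem}\label{thm:char}
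If $|\calU|\ge3$, there are weights $w_i,w_j\ge0$, not both zero, with the following property. If $w_i>0$, then for all strict $b\in\calV_j$ and all $x\in\calV_j$,
\[
u_i(a;\,b+x)\doteq u_i\Bigl(a+\frac{w_j}{w_i}\,x;\ b\Bigr),
\]
and both sides are finite. If $w_j>0$, the same holds with $i$ and $j$ exchanged.
\end{theorem}

So raising the valuation of $j$ has the same effect on the choice of $i$ as raising his own valuation by a fixed multiple.

\begin{proof}
Note that an outcome containing $U\in\calU$ must equal $U$.

\medskip\noindent\textbf{Step 1: the weights.}
For $y\in\mathbb R^{\calU}$ and an integer $K\ge\|y\|_\infty$, let $v^{y,K}$ give its owner, when he is in $S$, the value
\[
3K+\max\bigl(\{0\}\cup\{K+y_U:U\in\calU,\ U\subseteq S\}\bigr).
\]
This function is monotone with values in $[3K,5K]$, so it is a valuation. Start from $f(a,b)=U\in\calU$, and replace first $a$ by $v^{y,K}$ and then $b$ by $v^{z,K}$. For large $K$, weak monotonicity keeps the outcome in $\calU$. If $y$ and $z$ are the restrictions of $a+\varepsilon\chi_U$ and $b+\varepsilon\chi_U$ to $\calU$, with $\varepsilon>0$, it keeps the outcome equal to $U$.

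Let $\bar f$ be a cluster point, in the product topology, of the maps $(y,z)\mapsto f(v^{y,K},v^{z,K})$ as $K\to\infty$. (Define these maps arbitrarily where $K$ is too small.) On any finite set of arguments, $\bar f$ agrees with these maps for arbitrarily large $K$. Hence $\bar f$ is onto $\calU$ and cyclically monotone. Roberts' theorem gives $w_i,w_j$ and $\gamma$. Letting $\varepsilon\to0$, we obtain
\begin{equation}\label{eq:roberts}
f(a,b)=U\in\calU\quad\Longrightarrow\quad U\text{ maximizes }w_ia+w_jb+\gamma\text{ over }\calU.
\end{equation}
By symmetry it suffices to treat $w_i>0$. Normalize so that $w_i=1$ and $w_j=\rho$, and put $\sigma_b(U)=\rho b(U)+\gamma(U)$.

\medskip\noindent\textbf{Step 2: all of $\calU$ is on the menu of $i$ whenever $b$ is strict.}
Suppose that some $U\in\calU$ is on the menu at $b$, and let $U'\in\calU\setminus\{U\}$. Let $i$ bid $KI_U+(K+t)I_{U'}$ with $K$ large. The outcome is $U$ or $U'$. By \eqref{eq:roberts} it is $U'$ if $t>\sigma_b(U)-\sigma_b(U')$, and $U$ if the reverse inequality holds. So all of $\calU$ is on the menu, and
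\[
\pi(b)=P(U;b)+\sigma_b(U)
\]
does not depend on $U\in\calU$. Call such a $b$ \emph{full}.

Some strict valuation is full. Indeed, if $f(a,b)=U$, then adding $m+|S|$ and a large multiple of $I_{\{j\}}+I_U$ to $b$ preserves the outcome. Next let $b$ be strict and full, and let $b'$ be close to $b$. Put $b''=b'+\varepsilon\chi_{U'}-\varepsilon\chi_U$, where $\varepsilon>2\|b'-b\|_\infty$ is small enough for $b''$ to be a valuation. By weak monotonicity, a report of $i$ that gives $U'$ against $b$ also gives $U'$ against $b''$. So $b''$ is full. Likewise, a report that gives $U$ against $b''$ gives $U$ against $b'$, so $b'$ is full. Any two strict valuations are joined by a compact segment of strict valuations. Hence all of them are full.

\medskip\noindent\textbf{Step 3: the other outcomes.}
For strict $b$ and $S\ni i$ define
\[
g_b(S)=\max\{\pi(b)-P(T;b):T\supseteq S\text{ is on the menu at }b\},
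\]
with $\max\emptyset=-\infty$. Then $g_b=\sigma_b$ on $\calU$, and $u_i(a;b)+\pi(b)=\max_S(a(S)+g_b(S))$ for monotone $a$. Call $S$ \emph{essential} at $b$ if it is on the menu and every proper superset on the menu costs strictly more. Every $S$ with finite $g_b(S)$ lies in an essential $T$ with $g_b(T)=g_b(S)$.

Let $b,b'$ be strict and $\Delta=b'-b$. We claim that if $S\notin\calU$ is essential at $b$ and $U\in\calU$, then
\begin{equation}\label{eq:probe}
\Delta(U)<\Delta(S)\quad\Longrightarrow\quad g_{b'}(S)\ge g_b(S)+\rho\Delta(U).
\end{equation}
Let $i$ bid $a=KI_S+tI_U$, where $t$ is chosen so that $a(U)+\sigma_b(U)=K+g_b(S)-\varepsilon$. For small $\varepsilon>0$ and large $K$ we have $t>0$; when $U\supset S$ this uses that $S$ is essential. Against $b$ the outcome is $S$. By weak monotonicity for $j$, the outcome $T$ against $b'$ is not $U$. But $i$ weakly prefers $T$ to $U$, so
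\[
KI_S(T)+\pi(b')-P(T;b')\ge K+g_b(S)-\varepsilon+\rho\Delta(U).
\]
For large $K$ this forces $T\supseteq S$. Letting $\varepsilon\to0$ proves \eqref{eq:probe}.

We now show that if $b'$ is close to $b$, then every $S$ essential at $b$ satisfies
\begin{equation}\label{eq:slope}
g_{b'}(S)\ge g_b(S)+\rho\Delta(S).
\end{equation}
This is an equality for $S\in\calU$. Otherwise take distinct $U,U'\in\calU$ and put
\[
b''=b'+(\Delta(S)-\Delta(U)-\varepsilon)\chi_U+\varepsilon\chi_{U'},
\]
which is strict when $\Delta$ and $\varepsilon>0$ are small. By \eqref{eq:probe}, $g_{b''}(S)\ge g_b(S)+\rho(\Delta(S)-\varepsilon)$. Let $T\supseteq S$ be essential at $b''$ with $g_{b''}(T)=g_{b''}(S)$. Then $T\ne U$. Indeed, if $U\supset S$, then $g_b(U)<g_b(S)$, and so $g_{b''}(U)=g_b(U)+\rho(\Delta(S)-\varepsilon)<g_{b''}(S)$.

Next, $g_{b'}(T)\ge g_{b''}(T)-\rho\varepsilon$. This is immediate if $T\in\calU$. Otherwise it is \eqref{eq:probe}, applied to the move from $b''$ to $b'$ with the sets $T$ and $U'$. Since $g_{b'}(S)\ge g_{b'}(T)$, letting $\varepsilon\to0$ gives \eqref{eq:slope}.

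\medskip\noindent\textbf{Step 4: conclusion.}
Let $b,b'$ be strict and close, and let $a,a'$ be monotone with $a+\rho b=a'+\rho b'$ on the sets containing $i$. The maximum of $a+g_b$ is attained at an essential set, so \eqref{eq:slope} gives $\max(a'+g_{b'})\ge\max(a+g_b)$. By symmetry the two maxima are equal. Move in small steps along the segment $(a+(1-t)\rho x,\ b+tx)$, $0\le t\le1$. This gives
\[
u_i(a;b+x)+\pi(b+x)=u_i(a+\rho x;b)+\pi(b).\qedhere
\]
\end{proof}

\subsection{A matching lower bound}

\begin{theorem}\label{thm:lower}
Fix $k$. For every large $m$ and a suitable number of agents, every universally truthful mechanism has competitive ratio $\Omega(\sqrt{\log m})$
\begin{enumerate}
\item[(I)] with respect to $\calG^{(k)}$, for supply $m$;
\item[(II)] with respect to $\calF^{(k)}$, for a certain partition matroid of rank at most $m$.
\end{enumerate}
\end{theorem}

In the hard instance every bidder values the presence of one particular agent. Bidders also have heavy-tailed stakes in the presence of other agents. These stakes yield little revenue, but together they outweigh the first kind of value. By Theorem~\ref{thm:char}, the mechanism cannot ignore them.

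\begin{proof}
Let
\[
r=\lfloor m/2\rfloor,\qquad\lambda=\lfloor\tfrac12\log_2m\rfloor,\qquad\theta=m^{-3},\qquad N=m^4\theta^{-r}.
\]
There are $r$ \emph{bidders} and a set of $N$ \emph{features}. The other agents are \emph{dummies}. They have fixed valuations and carry features.
\begin{enumerate}
\item[(I)] There is one dummy for each feature, and his valuation is zero. The supply is $m$.
\item[(II)] There is one dummy for each set of at most $r$ features, and he has value $1$ whenever he wins. A set is feasible if it contains at most one dummy.
\end{enumerate}
A set $S$ \emph{shows} the features $\varphi(S)$ carried by its dummies. In both cases feasible sets satisfy $|S|\le m$ and $|\varphi(S)|\le m$.

Each bidder $i$ independently draws four independent objects:
\begin{itemize}
\item a uniformly random feature $c_i$;
\item a set $\Lambda_i$ containing each feature independently with probability $\theta$;
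\item a stake $h_i=2^{l_i}/\sqrt\lambda$, where $l_i\in\{0,\dots,\lambda\}$ and $\Pr[l_i\ge l]=2^{-l}$ for $0\le l\le\lambda$;
\item for each agent $d$, an independent $\xi_{id}$ uniform on a fine finite grid in $[0,1]$.
\end{itemize}
His valuation is $v_i=z_i+x_i$, where for $S\ni i$
\[
z_i(S)=\frac{m+|S|+\sum_{d\in S}\xi_{id}}{m^2},\qquad
x_i(S)=\mathbf 1[c_i\in\varphi(S)]+h_i\Bigl(1+\frac{|\varphi(S)\cap\Lambda_i|}m\Bigr).
\]
Here $x_i$ is a valuation, and $z_i\le3/m$ is a strict valuation that serves to break ties.

All bidders can win together with dummies showing $c_1,\dots,c_r$. So the relevant benchmark is always at least $r$. The distribution has finite support. It therefore suffices to show that every deterministic truthful mechanism has expected revenue $O(m/\sqrt\lambda)$.

Call bidder $i$ \emph{served} if he wins and the outcome shows $c_i$. Let $X$ be the number of served bidders.

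\begin{lemma}\label{lem:rev}
The expected revenue is at most $\E X+2r/\sqrt\lambda+3$.
\end{lemma}
\begin{proof}
Fix everything but $l_i$. When $l_i=l$, let $U_l$ be the utility of $i$, and let $y_l\in[0,2]$ be the coefficient of $h_i$ in his value for the outcome. Truthfulness gives $U_0\ge0$ and $U_{l+1}\ge U_l+2^ly_l/\sqrt\lambda$. For $l<\lambda$ we have $\Pr[l_i=l]=\Pr[l_i>l]$. Hence all terms but the last cancel, and
\[
\E[h_iy_{l_i}-U_{l_i}]\le y_\lambda/\sqrt\lambda\le2/\sqrt\lambda.
\]
The rest of his value is at most $3/m$, plus $1$ if he is served. The dummies pay at most $1$ in total.
\end{proof}

\noindent\textbf{Removing ties.}
Let $\calX_j$ be the finite set consisting of $0$, all possible $x_j$, and the valuations $I_{\{j\}}+I_T$ for feasible $T\ni j$. We consider all profiles $\mathbf z+\mathbf x$ with $x_j\in\calX_j$ for each bidder $j$. For each pair of bidders and each choice of the other reports to which Theorem~\ref{thm:char} applies, fix one choice of weights.

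Suppose that the pair $i,j$ has $w_i=0$. The theorem shows that $u_j$ is the same, up to a constant, for all strict reports of $i$; compare two such reports with their sum. So for these reports $u_j(b)\doteq\max(b+G)$, where $G$ depends only on the reports of agents other than $i$ and $j$. Say that $\mathbf z$ \emph{has a tie} if, for some such $i,j$ and $\mathbf x$, the function $z_j+x_j+G$ has two maximizers $S\ne T$. This equality determines $\xi_{jd}$, for any $d\in S\triangle T$, from the other variables. The number of choices of $i,j,\mathbf x,S,T$ is bounded in terms of $m$. So for a fine enough grid, independent of the mechanism, a tie has probability at most $1/m$. Ties thus contribute at most $1$ to $\E X$. From now on fix $\mathbf z$ without a tie.

\medskip\noindent\textbf{From two bidders to many.}
Fix a bidder $i$. Given $\mathbf x_{-i}$, let $Q_i$ be the set of bidders $j\ne i$ such that the outcomes on the menu of $i$ that contain $j$ show more than $2m$ features in total. This set is determined by the maximal outcomes on the menu.

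If $j\in Q_i$, then the pair $i,j$ has $|\calU|\ge3$, because each member of $\calU$ shows at most $m$ features. Moreover $w_i>0$. To see this, note that $i$ obtains any maximal outcome $S$ on his menu by the strict report $z_i+K(I_{\{i\}}+I_S)$ with $K$ large. If $w_i=0$ and $j\in S$, then $S$ maximizes $z_j+x_j+G$ by Lemma~\ref{lem:read}. As there is no tie, only one maximal outcome would contain $j$, contradicting $j\in Q_i$. Put $\rho_{ij}=w_j/w_i$. This ratio does not depend on $x_i$ or $x_j$.

\begin{lemma}\label{lem:class}
The profiles $\mathbf x_{-i}$ are partitioned into classes with the following properties. On each class $Q_i$ is a fixed set $Q$, the coordinates outside $Q$ are fixed, and those in $Q$ range over all of $\prod_{j\in Q}\calX_j$. The ratios $\rho_j=\rho_{ij}$, $j\in Q$, are constant on the class. There is a function $G$, depending only on the class, such that whenever $i$ wins, the outcome maximizes
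\begin{equation}\label{eq:affine}
x_i(S)+\sum_{j\in Q}\rho_jx_j(S)+G(S)
\end{equation}
over feasible sets $S\ni i$.
\end{lemma}
\begin{proof}
A set $S$ lies in an outcome on the menu exactly when $u_i(KI_S)\to\infty$ as $K\to\infty$. By Theorem~\ref{thm:char} with $b=z_j$, changing $x_j$ for $j\in Q_i$ does not affect this property. So it changes neither the maximal outcomes on the menu nor $Q_i$. This gives the partition.

Let $j,l\in Q$ be distinct, and fix all other coordinates. Write $\rho_l(x_j)$ and $\rho_j(x_l)$ for the two ratios. Use Theorem~\ref{thm:char} to replace $x_j$ and $x_l$ by $0$, in both orders. With $u_i^0$ denoting $u_i$ at $x_j=x_l=0$, we get
\[
u_i^0\bigl(a+\rho_l(x_j)x_l+\rho_j(0)x_j\bigr)\doteq u_i^0\bigl(a+\rho_l(0)x_l+\rho_j(x_l)x_j\bigr).
\]
Take $a=KI_U$, with $U$ a maximal outcome on the menu and $K$ large. It follows that
\[
\bigl(\rho_l(x_j)-\rho_l(0)\bigr)x_l-\bigl(\rho_j(x_l)-\rho_j(0)\bigr)x_j
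\]
is constant on the maximal outcomes. At least three of these, $U_1,U_2,U_3$, contain $l$. On these three sets the choices $x_l=I_{\{l\}}+I_{U_s}$, $s=1,2,3$, give the vectors $(2,1,1)$, $(1,2,1)$, $(1,1,2)$. They span $\mathbb R^3$, so one of them is not a linear combination of $x_j$ and a constant. Hence $\rho_l(x_j)=\rho_l(0)$, and the ratios are constant on the class.

Finally, replace all $x_j$, $j\in Q$, by $0$ in turn. This shows that $u_i(a)\doteq u_i^0(a+\sum_{j\in Q}\rho_jx_j)$, where $u_i^0$ now refers to the profile with $\mathbf x_Q=0$. Apply Lemma~\ref{lem:read} and absorb $z_i$ into $G$.
\end{proof}

Conditioned on a class, the random draws of $i$ and of the bidders in $Q$ are still independent and have their original laws. Let $t=\lceil16m/\sqrt\lambda\rceil$. Let $E_i$ be the event that $i$ is served and at least $t$ winners $j\in Q_i$ have $\rho_{ij}\ge1$. The next two lemmas show that $E_i$ is unlikely.

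\begin{lemma}\label{lem:light}
Conditioned on any class, the probability that $i$ is served and the outcome $S$ has $\sum_{j\in Q\cap S}\rho_jh_j>m$ is at most $2/m^2$.
\end{lemma}
\begin{proof}
We may assume that the menu of $i$ is nonempty. Let $\Omega$ be the function \eqref{eq:affine} without the term $\mathbf 1[c_i\in\varphi(S)]$. Call a feature $d$ \emph{contested} if some feasible $S\ni i$ showing $d$ has
\[
\Omega(S)+\frac1m\sum_{j\in Q\cap S,\ d\notin\Lambda_j}\rho_jh_j>\max\Omega .
\]
The left side is the value that $\Omega(S)$ takes after adding $d$ to every $\Lambda_j$, $j\in Q$. Sets not showing $d$ are unaffected by this change. So after the change every maximizer shows $d$.

Given all other variables, $d$ belongs to every $\Lambda_j$, $j\in Q$, with probability at least $\theta^r$. Therefore
\[
\Pr[d\text{ is contested}]\le\theta^{-r}\Pr[\text{every maximizer of $\Omega$ shows }d].
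\]
A maximizer shows at most $m$ features, so the expected number of contested features is at most $m\theta^{-r}$. Since $c_i$ is uniform and independent of $\Omega$, the stakes and the sets $\Lambda_j$, it is contested with probability at most $m\theta^{-r}/N=m^{-3}$. It lies in some $\Lambda_j$, $j\in Q$, with probability at most $r\theta\le m^{-2}$.

Suppose neither happens and $i$ is served by $S$. Since $S$ maximizes \eqref{eq:affine},
\[
\Omega(S)+1\ge\max\Omega\ge\Omega(S)+\frac1m\sum_{j\in Q\cap S}\rho_jh_j.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:replica}
Conditioned on any class, the probability that $E_i$ holds and the outcome $S$ has $\sum_{j\in Q\cap S}\rho_jh_j\le m$ is at most $2m^{-1/4}$.
\end{lemma}
\begin{proof}
Fix all draws except $h=(h_j)_{j\in Q}$, and let $h'$ be an independent copy of $h$. The part of \eqref{eq:affine} that depends on $h$ is
\[
H_h(S)=\sum_{j\in Q\cap S}\rho_jh_j\bigl(1+|\varphi(S)\cap\Lambda_j|/m\bigr).
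\]
Suppose that the event occurs for both $h$ and $h'$, with outcomes $S$ and $S'$. Adding the two optimality conditions gives
\[
H_{h'}(S)+H_h(S')\le H_h(S)+H_{h'}(S')\le4m .
\]
Let $J$ consist of the first $t$ bidders $j\in Q\cap S$ with $\rho_j\ge1$. Then $\sum_{j\in J}h_j'\le4m$, and $J$ is determined by $h$.

Each stake has mean at least $\sqrt\lambda/2$ and second moment at most $2\sqrt m/\lambda$. So given $h$, this sum has mean at least $t\sqrt\lambda/2\ge8m$. By Chebyshev's inequality it is at most $4m$ with probability at most $32\sqrt m/(t\lambda^2)\le2/\sqrt m$. Thus the square of the probability in question is at most $2/\sqrt m$.
\end{proof}

It remains to count the served bidders. Suppose that $i$ is served and a bidder $j\notin Q_i\cup\{i\}$ wins. Then $c_i$ lies in a set of at most $2m$ features determined by $j$ and $\mathbf x_{-i}$. So with probability at least $1-2mr^2/N\ge1-1/m$ this happens for no pair.

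In that case any two served bidders satisfy $j\in Q_i$, $i\in Q_j$ and $\rho_{ij}\rho_{ji}=1$, so one of the two ratios is at least $1$. Among any $y$ served bidders, some $i$ therefore has $\rho_{ij}\ge1$ for at least $(y-1)/2$ others. Hence $E_i$ fails for at most $2t$ served bidders. By Lemmas~\ref{lem:light} and~\ref{lem:replica},
\[
\E X\le2t+r\bigl(2m^{-1/4}+2m^{-2}\bigr)+2=O(m/\sqrt\lambda),
\]
where the final $2$ covers the exceptional event above and ties. Lemma~\ref{lem:rev} completes the proof.
\end{proof}

\section{Discussion and Open Problems}\label{sec:disc}

We record three consequences of the proofs.

\begin{enumerate}
\item \textbf{Negative and mixed externalities.} Drop monotonicity and keep subadditivity. Every valuation that decreases as other winners are added is then allowed.

\begin{theorem}\label{thm:mixed}
For subadditive valuations that need not be monotone, the mechanism of Section~\ref{sec:mech} is universally truthful and $O(\log m)$-competitive with respect to $\calG^{(3)}$. With unlimited supply and any fixed $k$, every universally truthful mechanism has ratio $\Omega(\sqrt{\log\log n})$ with respect to $\calF^{(k)}$, for infinitely many $n$.
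\end{theorem}
\begin{proof}
Monotonicity of valuations was used in Section~\ref{sec:mech} only in Lemma~\ref{lem:vote}. Take $c,T,S$ and $\mathcal E$ as at the end of the proof of Theorem~\ref{thm:upper}; again branch (a) handles $|T|\le7$. Let $S'=S\cap\bigl(V\cup(A\cap\{1,2,3,4\})\bigr)$. For $i\in T$ with $i\ge5$, Lemma~\ref{lem:sample}(ii) gives $\E[v_i(S')\mid\mathcal E,\,i\in V]\ge c/6$. Hence $\E[\Phi(\beta_0)\mid\mathcal E]\ge\beta_0\calG^{(3)}/36$. Lemma~\ref{lem:reserve} and branch (a) give the upper bound.

For the lower bound, extend the valuations of environment (II) by zero on infeasible sets. This preserves subadditivity and $\calF^{(k)}$. Run a mechanism for unlimited supply on these valuations, and replace infeasible outcomes by $\emptyset$ without changing payments. The result is a universally truthful mechanism for (II) with the same revenue. Now apply Theorem~\ref{thm:lower}, noting that $n=m^{O(m^2)}$.
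\end{proof}

\item \textbf{Free copies alone do not cause the loss.} Suppose that supply is unlimited and valuations are monotone. Choose $p$ as in branch (d), give the good to $A$, and repeatedly remove from $V_2$ the agents whose value for the current set is below $p$. This fixed-price procedure is truthful~\cite{GL}, and it earns at least $pN_p(V_2)$. By \eqref{eq:level} and the end of the proof of Theorem~\ref{thm:upper}, mixing it with branch (a) is $O(1)$-competitive with respect to $\calG^{(3)}$.

\item \textbf{Arbitrary valuations over a public decision.} Suppose the seller chooses one of finitely many alternatives and may exclude agents from enjoying it. Represent each alternative by a dummy, and allow at most one dummy to win. Arbitrary nonnegative values for the alternatives then become monotone subadditive valuations. So for $n$ agents Theorem~\ref{thm:upper} gives ratio $O(\sqrt{\log n})$ against the best alternative sold at a fixed price to at least three agents, however many alternatives there are.
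\end{enumerate}

The following questions remain open.

\begin{enumerate}
\item For plain supply $m$, our lower bound uses the free copies in $\calG^{(k)}$. Does it also hold for $\calF^{(k)}$?
\item For mixed externalities the ratio lies between $\Omega(\sqrt{\log m})$ and $O(\log m)$. Which is right? Is a constant possible when all externalities are negative?
\item The lower bound uses universal truthfulness and exponentially many agents. Can truthfulness in expectation achieve a constant? What is the optimal ratio as a function of $n$?
\item Our mechanism solves welfare maximization problems exactly. For which classes of valuations can it be replaced by a polynomial-time mechanism?
\end{enumerate}

\end{document}
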